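# An 11/6-approximation for rotation distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an $O(n^2)$-time algorithm that connects two triangulations of a convex $n$-gon by a flip sequence at most $11/6$ times as long as a shortest one. Equivalently, it approximates the rotation distance between binary trees within a factor $11/6$. This answers the question of whether the classical factor 2 can be beaten in polynomial time. The main tool is vertex deletion, as used by Pournin and by Parlier and Pournin to bound diameters of flip-graphs.

## 1. Introduction

The *flip distance* $d(T,T')$ between two triangulations of a convex $n$-gon is the least number of diagonal flips turning $T$ into $T'$. It equals the rotation distance between the dual binary trees [11]. Culik and Wood [4] asked in 1982 how hard it is to compute. Dorfer [5] proved in 2026 that the problem is NP-complete.

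**Previous results.** The best known polynomial-time approximation ratio is 2. One keeps the common diagonals and routes each remaining piece through a fan; see [4, 11] and Cleary and St. John [3]. Li and Zhang [7] obtained smaller ratios in two special cases:

- $2-2/(4(\Delta-1)(\Delta+6)+1)$ if each vertex meets at most $\Delta$ diagonals. For $\Delta\ge2$ this exceeds $1.93$, and it tends to 2 as $\Delta$ grows.
- $1.97$ if the triangulations have no internal triangles.

Whether a ratio below 2 is possible in general is stated as an open problem in [5, Section 2].

**New results.** In Section 2 we define a number $\operatorname{vol}(T,T')\le d(T,T')$.

**Theorem 1.** *Given two triangulations $T,T'$ of a convex $n$-gon, one can compute in $O(n^2)$ time a flip sequence from $T$ to $T'$ of length at most*
$$\tfrac{11}{6}\operatorname{vol}(T,T')\le \tfrac{11}{6}\,d(T,T').$$

If $n\ge4$ and there is no common diagonal, then $T$ and $T'$ glue to a triangulated sphere. Sleator, Tarjan and Thurston [11] bound $d(T,T')$ from below by the least number $\operatorname{tet}(T,T')$ of tetrahedra in a triangulated ball with this boundary. Wang [12] showed that $d/\operatorname{tet}$ can approach $3/2$, and the elementary upper bound on this ratio is 2. A triangulated ball gives a filling in the sense of Section 2, after sending any interior vertices to a boundary vertex. Hence $\operatorname{vol}\le\operatorname{tet}$ (in fact they are equal [6]), and we obtain the following.

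**Corollary 2.** *If $n\ge 4$ and $T,T'$ have no common diagonal, then $d(T,T')\le\frac{11}{6}\operatorname{tet}(T,T')$.*

**Method and credits.** The key idea of Parlier and Pournin [8, Theorem 2.1 and Lemma 2.2], which originates in [9], is that contracting a side of the polygon removes from a flip sequence exactly the flips incident to that side. We use this idea in both directions. Deleting vertices gives lossless reduction rules (Section 3). Conversely, reinserting a vertex into a side with only one incident flip costs one flip instead of two (Section 5). A counting argument shows that a reduced instance either has many vertices to which this applies, or has distance well above $n$ (Section 4).

Our division of sides into three classes is adapted from Bjerkevik, Kleist, Ueckerdt and Vogtenhuber [1], who introduced it for non-crossing trees. Dorfer [5] transferred it to triangulations with heavily subdivided sides. Here a side may be subdivided only a few times, so each class must be handled with a small linear overhead. Sections 6 and 7 do this.

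## 2. Preliminaries

The *edges* of a triangulation are its diagonals and the sides of the polygon. A *pair* $P=(T,T')$ consists of two triangulations of one polygon. A *path* for $P$ is a flip sequence from $T$ to $T'$.

The *apex* of a side is the third vertex of the triangle containing it. A flip is *incident* to a side if it changes the apex of that side. An *ear* is a vertex lying in only one triangle. We write $[b,c]$, $[b,c)$ and $(b,c)$ for counterclockwise arcs of vertices.

**Fans.** The *fan* at a vertex is the triangulation whose diagonals all meet that vertex. In any other triangulation, some flip increases the degree of the vertex. This gives:

> **(F)** Every triangulation of a $w$-gon is within $w-3$ flips of the fan at any prescribed vertex.

We often apply (F), in either direction, to a subpolygon bounded by edges of the current triangulation.

**Fillings.** Let $[T]$ be the sum of the counterclockwise oriented triangles of $T$, viewed as a simplicial chain. A *filling* of $P$ is a finite list of oriented abstract tetrahedra on the vertices of the polygon whose boundaries sum to $[T']-[T]$. Let $\operatorname{vol}(P)$ be the least length of a filling. A flip changes $[T]$ by the boundary of one tetrahedron, so $\operatorname{vol}(P)\le d(P)$.

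**Deleting vertices.** Let $X$ be an arc that omits at least two vertices. *Contracting* $X$ means identifying all its vertices with one of them. Triangles with two or more vertices in $X$ disappear. The others remain distinct and form a triangulation $T/X$. Put $P/X=(T/X,T'/X)$. A flip with two or more of its four vertices in $X$ becomes trivial, and any other flip remains a flip.

The next lemma is the deletion inequality of [8, 9], stated for fillings.

**Lemma 3.** *Let $M$ be a filling of $P$.*

1. *$\operatorname{vol}(P/X)$ is at most the number of tetrahedra of $M$ having at most one vertex in $X$.*
2. *If a side $e$ has different apexes $u$ in $T$ and $v$ in $T'$, then some tetrahedron of $M$ contains $e$. If only one does, its vertex set is $e\cup\{u,v\}$.*

*Proof.* Contraction induces a chain map. It sends $[T']-[T]$ to $[T'/X]-[T/X]$ and kills the tetrahedra with two or more vertices in $X$. This proves (1). For (2), the triangles $e\cup\{u\}$ and $e\cup\{v\}$ have nonzero coefficients in $[T']-[T]$, so each lies in a tetrahedron of $M$. ∎

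## 3. Three reductions

The *degree* of a vertex in $P$ is the number of triangles of $T$ containing it plus the number of triangles of $T'$ containing it. Let $G$ be the graph $T\cup T'$. Call the triangles of $T$ and $T'$ *faces*. If $n\ge4$ and there is no common diagonal, the faces form a simplicial sphere with graph $G$, and degree means degree in $G$.

Consider the following conditions.

- **(R1)** $T$ and $T'$ have a common diagonal.
- **(R2)** Some three pairwise adjacent vertices of $G$ do not form a face.
- **(R3)** Some ear of $T$ or $T'$ has degree 4 and has a neighbour of degree 4.

Splitting along a common diagonal is classical [11]. Splitting results for triangles appear in [6, 10]. We prove everything we need directly.

**Lemma 4.** *Suppose $n\ge5$ and one of (R1)–(R3) holds. Then one can construct one or two pairs $P_i$ on smaller polygons, and a number $\kappa\in\{0,2\}$, such that*
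$$\operatorname{vol}(P)\ge\kappa+\sum_i\operatorname{vol}(P_i),$$
*and paths of lengths $\ell_i$ for the $P_i$ yield a path of length $\kappa+\sum_i\ell_i$ for $P$.*

*Proof.* We use the first condition that holds.

**(R1).** Let $bc$ be a common diagonal. Contracting $[b,c)$ to $b$, or $[c,b)$ to $c$, gives the restrictions of $P$ to the two sides of $bc$. No tetrahedron has at most one vertex in each of these arcs. Lemma 3 therefore gives the inequality with $\kappa=0$. The two paths can be run one after the other.

**(R2).** Let $abc$ be the triangle. Its edges include a diagonal of $T$ and a diagonal of $T'$. After exchanging $T$ and $T'$ if necessary, we may name the vertices so that $bc$ is a diagonal of $T'$, both $ab$ and $ac$ are edges of $T$, and $a\notin[b,c]$.

Let $P_1$ be obtained by contracting $(c,b)$ to $a$, and $P_2$ by contracting $[b,c)$ to $b$. Both arcs have at least two vertices, and together they omit only $c$. Thus no tetrahedron survives both contractions, and the inequality holds with $\kappa=0$.

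A path for $P_1$ acts on the polygon $\{a\}\cup[b,c]$. It turns the restriction of $T$ into the triangle $abc$ together with the restriction of $T'$ to $[b,c]$. The polygon $[c,b]$ then carries the first triangulation of $P_2$, and a path for $P_2$ completes the transformation.

**(R3).** By symmetry, let $p$ be an ear of $T'$ of degree 4, with a neighbour $z$ of degree 4. Let $e^-=p^-p$ and $e^+=pp^+$ be the sides at $p$. The triangles of $T$ at $p$ are $pp^-y_1$, $py_1y_2$ and $py_2p^+$. The neighbours of $p$ form the quadrilateral $Q=p^-y_1y_2p^+$.

Contract $e^-$ to $p^-$, or $e^+$ to $p^+$. In both cases $T'$ loses its ear, and the three triangles of $T$ at $p$ are replaced by a triangulation of $Q$. The two contractions give the two triangulations of $Q$. Also:

> **(E)** Two flips turn $T$ into $T/e^\pm$ with the triangle $p^-pp^+$ attached.

Indeed, it suffices to turn the pentagon $Q\cup\{p\}$ into the fan at $p^\pm$. Statement (E) holds for every ear of degree 4.

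Take a minimum filling of $P$. Suppose each of $e^-,e^+$ lies in only one tetrahedron. By Lemma 3(2), these tetrahedra are $p^-pp^+y_1$ and $p^-pp^+y_2$. They are distinct and both contain $e^-$, a contradiction. So one of the two sides lies in at least two tetrahedra, and
$$\operatorname{vol}(P)\ge2+\min\{\operatorname{vol}(P/e^-),\operatorname{vol}(P/e^+)\}.$$

Let $P_1$ be the contracted pair whose diagonal in $Q$ avoids $z$. Let $P^*$ be the other one, with diagonal $zz'$. It suffices to show that $\operatorname{vol}(P_1)\le\operatorname{vol}(P^*)$, for then the lemma holds with the single pair $P_1$ and $\kappa=2$.

In $P_1$ the vertex $z$ has degree 3, since it lost the two faces containing $pz$ and gained one triangle in $Q$. It therefore lies in at most two triangles of each triangulation. Hence its triangle in $Q$ contains a side $e$ of the smaller polygon with $z\in e$. The pairs $P_1$ and $P^*$ differ by a flip incident to $e$, so $P_1/e=P^*/e$.

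In $P_1$, the vertex $z$ is an ear of one triangulation and meets exactly one diagonal of the other. Flipping this diagonal gives $P_1/e$ with a common triangle attached. Thus
$$\operatorname{vol}(P_1)\le1+\operatorname{vol}(P_1/e).$$

Finally, $zz'$ is not an edge of $T'$, since otherwise $pzz'$ would satisfy (R2). So $e$ has different apexes in the two triangulations of $P^*$. Lemma 3 gives $\operatorname{vol}(P^*)\ge1+\operatorname{vol}(P^*/e)\ge\operatorname{vol}(P_1)$. ∎

Call $P$ *irreducible* if $n\ge5$ and none of (R1)–(R3) holds. In an irreducible pair every degree is at least 4. Otherwise the neighbours of a vertex of degree 3 would form a face, and the sphere would be the boundary of a tetrahedron.

In Sections 4–7, $P$ is irreducible, and we use three parameters:

- $t=n-2$ is the number of triangles of $T$;
- $q$ is the number of vertices of degree 4;
- $h$ is the number of edges of $G$ whose two ends have degree 4.

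## 4. The lower bound

**Proposition 5.** $11\operatorname{vol}(P)\ge14t-2q-h$.

*Proof.* Take a filling with $k$ tetrahedra. Call their triangles *facets*, counted with multiplicity. Each of the $2t$ faces occurs as a facet an odd number of times, and every other triple occurs an even number of times. For each face, declare one occurrence *outer*. Match the remaining facets in pairs having the same vertex set.

A tetrahedron has *type $i$* if it has $i$ outer facets. Three outer facets in one tetrahedron would surround a vertex of degree 3, so the type is at most 2. Let $k_i$ count the tetrahedra of type $i$, and put $x=k-t$. From $k_1+2k_2=2t$ we get
$$x=k_0+k_1/2,\qquad k_2=t-k_1/2\ge t-x. \tag{1}$$

Consider a tetrahedron of type 2 with outer facets $aby$ and $abz$. Call $ab$ its *spine*. Different tetrahedra of type 2 have different spines, since an edge lies in only two faces. The pair $yz$ is not an edge of $G$: otherwise $ayz$ would be a face and $a$ would have degree 3. Thus each of the two other facets contains exactly one non-edge of $G$.

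A tetrahedron of type 1 has at most two facets containing exactly one non-edge. To see this, let $abc$ be its outer facet and $w$ its fourth vertex. The facet $wab$ has this property exactly when one of $a,b$ is adjacent to $w$ and the other is not. This cannot hold for all three of $ab$, $bc$, $ca$.

Let $j$ be the number of matched pairs in which both facets belong to tetrahedra of type 2. Counting the non-outer facets of those tetrahedra gives $2k_2\le2j+2k_1+4k_0$. By (1),
$$j\ge k_2-2x. \tag{2}$$

Consider one of these $j$ pairs, with vertex set $ayz$ and non-edge $yz$. Its two tetrahedra have distinct spines $ab$ and $ab'$. The faces $aby$, $abz$, $ab'y$, $ab'z$ surround $a$, so $a$ has degree 4. The vertex $a$ determines the two tetrahedra, as the owners of these outer facets. It also determines the matched pair, since each of the two tetrahedra has only one non-outer facet containing $a$. Hence $q\ge j$.

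At least $2j-k_2$ tetrahedra of type 2 have both non-outer facets in these $j$ pairs. Both ends of their spines have degree 4, so $h\ge2j-k_2$.

By (1) and (2), $q\ge t-3x$ and $h\ge t-5x$. Therefore $2q+h\ge3t-11x=14t-11k$. ∎

## 5. Deleting and reinserting the vertices of degree 4

A vertex of degree 4 is either an ear of one triangulation or *balanced*, meaning that it lies in two triangles of each. Since (R3) fails, two adjacent vertices of degree 4 are both balanced. They are joined by a side. Indeed, if they were joined by a diagonal, the quadrilateral around it would consist of four sides, forcing $n=4$.

A *run* is a maximal sequence $p_1,\dots,p_r$ of consecutive balanced vertices. Not all vertices are balanced, since $T$ has an ear. It follows that
$$h=\sum_{\text{runs}}(r-1). \tag{3}$$

Let $p_0$ and $p_{r+1}$ be the vertices just before and after a run. The sides $p_ip_{i+1}$, for $0\le i\le r$, have a common apex $u$ in $T$ and a common apex $v$ in $T'$. Neither apex is one of the $p_i$, and $u\ne v$ because (R1) fails.

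Call the runs and the ears of degree 4 *blocks*. Vertices in different blocks are not adjacent, so no face meets two blocks. Delete every block as follows. For an ear, contract one of its sides onto the other endpoint. For a run, contract $[p_0,p_r]$ to $p_0$. Each deletion changes only the faces meeting its block.

The resulting pair $(U,V)$ is the *core*. Each of $U,V$ has $\tau=t-q$ triangles. A run of $r$ vertices leaves a *marked* side $e=p_0p_{r+1}$ of *weight* $r(e)=r$, with apexes $u\ne v$. Its two triangles come from faces meeting that run. Consequently:

> **(D)** No triangle of $U$ or $V$ contains two marked sides.

Let $A$ be a set of marked sides, and put $r(A)=\sum_{e\in A}r(e)$. A path is *$A$-direct* if each $e\in A$ has exactly one incident flip, and these flips are distinct.

**Lemma 6.** *An $A$-direct path of length $L$ for $(U,V)$ yields a path for $P$ of length at most $L+2q-r(A)$.*

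*Proof.* Make each ear of degree 4 a common ear with two flips, using (E). For each run whose side is not in $A$, turn the polygon $p_0\dots p_{r+1}u$ of $T$ and the polygon $p_0\dots p_{r+1}v$ of $T'$ into fans at $p_0$. By (F), this takes at most $2r$ flips. The flips made in $T'$ are performed in reverse at the end of the final path.

These steps cost at most $2(q-r(A))$. The blocks concerned now lie in identically triangulated pockets cut off by common diagonals, which we leave alone. What remains is the core with each $e\in A$ subdivided by $r(e)$ vertices.

Follow the given path, always replacing the triangle on $e\in A$ by the fan from its apex. That triangle always belongs to $U$ or $V$, so by (D) the replacements do not interfere. A flip incident to no side of $A$ remains one flip. For the flip incident to $e$, the quadrilateral becomes an $(r(e)+4)$-gon triangulated as a fan. By (F), at most $r(e)+1$ flips simulate it. This part costs at most $L+r(A)$. ∎

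### Three classes of marked sides

By (D), some side at an ear of $U$ is unmarked. Number the vertices of the core $0,1,\dots,s$ in order, with $s=\tau+1$, so that this side is $0s$.

A triangle with vertices $a<b<c$ has *base* $ac$, *middle* $b$ and *span* $[a,c]$. It is the *parent* of $ab$ and $bc$. In any triangulation:

- each of $1,\dots,s-1$ is the middle of exactly one triangle;
- each edge other than $0s$ has exactly one parent;
- each edge $ac$ with $c>a+1$ is the base of exactly one triangle.

For a marked side $e$, let $I_e$ and $J_e$ be the spans of its triangles in $U$ and $V$. Its two apexes differ, so $e$ lies in exactly one of the following classes:

- $A_0$: one apex precedes $e$ and the other follows it;
- $A_1$: $I_e\subsetneq J_e$;
- $A_2$: $J_e\subsetneq I_e$.

Below, "mirror image" refers to reversing the order of $0,\dots,s$.

## 6. A direct path for $A_0$

**Lemma 7.** *The core has an $A_0$-direct path of length at most $2\tau+|A_0|$.*

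*Proof.* Add a vertex $o$ between $s$ and $0$, and attach the triangle $0so$ to both $U$ and $V$. We maintain a *front* $0=z_0<\dots<z_m=s$ such that all triangles $oz_iz_{i+1}$ are present. Each front edge $ab$ has one of two labels:

- *old*: $b>a+1$, the edge belongs to $U$, and $[a,b]$ is triangulated as in $U$;
- *new*: the edge belongs to $V$, and $[a,b]$ is triangulated as in $V$.

Initially the front is the old edge $0s$. We stop when it is the new edge $0s$. To *expose* an edge of $U$ means to put it on the front, labelled new if its ends are consecutive integers and old otherwise. We use three moves.

- **Open.** Suppose an old edge $ac$ is the base of a triangle $abc$ of $U$ with no side in $A_0$. Flip $ac$ to $ob$, and expose $ab$ and $bc$.
- **Close.** Suppose $ab$ and $bc$ are new and $abc$ is a triangle of $V$. Flip $ob$ to $ac$, and label $ac$ new.
- **Transfer.** Suppose $ab$ is old, $bc$ is new, and $e=pb\in A_0$, with $p=b-1$, has apexes $a$ in $U$ and $c$ in $V$. Flip $ob$ to $ac$, then $ab$ to $pc$, then $ac$ to $op$. Expose $ap$, and label $pc$ new. The mirror image of this move is also allowed.

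By (D), no side in $A_0$ is ever exposed. Its triangle therefore changes only in the second flip of its own transfer. Afterwards that triangle stays beneath a new edge.

We claim that some move is available until we stop. Suppose Open is unavailable. Assign a triangle of $V$ to each front edge as follows. A new edge receives its parent in $V$. An old edge is the base of the $U$-triangle of some $e\in A_0$, and it receives the $V$-triangle of $e$.

In both cases the middle of the assigned triangle is an endpoint of the front edge. For an old edge, this holds because the apexes of $e$ lie on opposite sides of $e$. There are $m$ front edges and only $m-1$ possible middles. So two consecutive front edges receive the same middle, and hence the same triangle. By (D), they are not both old. If both are new, Close applies. Otherwise Transfer applies.

Each Open or Transfer removes one triangle from beneath the old edges. Each Close or Transfer adds one beneath the new edges. So the process stops after $|A_0|$ transfers and $\tau-|A_0|$ moves of each other kind. It uses $2\tau+|A_0|$ flips.

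Finally, contract the side $o0$ to $0$. This does not lengthen the path. No side of $A_0$ ever has apex $o$, so the path remains $A_0$-direct. ∎

## 7. Direct paths for $A_1$ and $A_2$

**Lemma 8.** *For $i=1,2$, the core has an $A_i$-direct path of length at most $3\tau+|A_i|$.*

*Proof.* By exchanging $U$ and $V$, it suffices to treat $A=A_1$. We build $V$ from the base $0s$ downwards. Each polygon $I_e$ is left untouched until we are ready to create the $V$-triangle of $e$.

**Setup.** Call a vertex *special* if it is the middle of the $V$-triangle of some $e\in A$. It is then also the middle of the $U$-triangle of $e$. There are $|A|$ special vertices.

For an edge $ac$ of $V$ with $a<c$, put
$$A(a,c)=\{e\in A:J_e\subseteq[a,c]\}.$$
A vertex is *hidden* for $ac$ if it is interior to $I_e$ for some $e\in A(a,c)$. Every special vertex in $(a,c)$ is hidden. Let $Z(a,c)$ be the set of vertices of $[a,c]$ that are not hidden. It contains $a$ and $c$.

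A triangulation of $[a,c]$ is *admissible* if it contains the restriction of $U$ to $I_e$ for every $e\in A(a,c)$. Such a triangulation consists of these fixed parts and an arbitrary triangulation of the polygon $Z=Z(a,c)$.

Let $g\le g'$ be vertices of $Z$. An admissible triangulation has *pivots* $(g,g')$ if:

- $g$ is joined to every smaller vertex of $Z$;
- $g'$ is joined to every larger vertex of $Z$;
- $g$ is joined to $g'$, unless $g=g'$.

Its *centre* is the induced triangulation of $Z\cap[g,g']$. The centre is trivial if this set has at most two vertices.

Give credits to the vertices of $(a,c)$ as follows.

| Vertex | Credits |
|---|---|
| special | 4 |
| hidden and not special | 3 |
| in $Z$, not strictly between $g$ and $g'$ | 2 |
| in $Z$, strictly between $g$ and $g'$ | 1 |

Let $\Phi(a,c;g,g')$ be the sum of these credits, plus a *bonus* of 1 if $a<g<g'<c$.

**Claim.** *For every edge $ac$ of $V$ and all $g\le g'$ in $Z(a,c)$, there is a centre $R(a,c;g,g')$ with the following property. Every admissible triangulation with these pivots and this centre can be turned into the restriction of $V$ to $[a,c]$ by an $A(a,c)$-direct path of length at most $\Phi(a,c;g,g')$.*

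We use induction on $c-a$. The case $c=a+1$ is trivial. Otherwise let $abc$ be the triangle of $V$ with base $ac$. In Cases 1–3 we assume that $g<c$ and $g'>a$. Note that if $b$ is not special, then
$$A(a,c)=A(a,b)\cup A(b,c),\qquad Z=Z(a,b)\cup Z(b,c).$$

**Case 1: $b$ is not special and $g<b<g'$.** Choose the centre consisting of the triangle $gbg'$ together with $R(a,b;g,b)$ and $R(b,c;b,g')$.

Turn the polygon with vertex set $\{a,g,b,g',c\}$ into the fan at $b$. This takes at most two flips if $a<g$ and $g'<c$, and at most one otherwise. The credit of $b$ and the bonus pay for it.

The triangle $abc$ is now present. Apply induction to $ab$ with pivots $(g,b)$, and to $bc$ with pivots $(b,g')$. Neither has a bonus, and all remaining credits are unchanged.

**Case 2: $b$ is not special and $b\ge g'$.** The case $b\le g$ is the mirror image. Choose the centre $R(a,b;g,g')$.

The edge $ag'$ is either present or can be created by one flip in the quadrilateral $agg'c$. The polygon with vertex set $\{a,g'\}\cup Z(b,c)$ is then a fan at $g'$. Put $m=|Z(b,c)|-2$. This polygon has at most $m+4$ vertices. By (F), at most $m+1$ flips turn it into a triangulation containing $abc$ and $R(b,c;b,c)$.

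Apply induction to $ab$ with pivots $(g,g')$, and to $bc$ with pivots $(b,c)$. We have used at most $m+2$ flips. The vertex $b$ releases two credits, and each of the $m$ vertices of $Z\cap(b,c)$ drops from two credits to one. No new bonus arises.

**Case 3: $b$ is special.** Up to mirror image, its side in $A$ is $e=bc$, where $c=b+1$. The apex $u$ of $e$ in $U$ satisfies $a<u<b$, and $A(a,c)=A(a,b)\cup\{e\}$.

The vertex $u$ is not hidden. Otherwise it would be interior to some $I_f\subseteq[a,b]$, whose base would cross the edge $uc$ of $U$. So $u$ is the predecessor of $c$ in $Z$, and
$$Z(a,b)=(Z\setminus\{c\})\cup B\cup\{b\}$$
for a set $B\subseteq(u,b)$ of non-special vertices that are hidden for $ac$.

Put $g^*=\min(g',u)$. Then $g\le g^*$ and $a<g^*$. Choose the centre $R(a,b;g,g^*)$, with the triangle $guc$ added if $g'=c$ and $g<u$. The given triangulation then also has pivots $(g,g^*)$. Perform the following steps.

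1. Turn the polygon with vertex set $\{a,g,g^*,u,c\}$ into the fan at $a$. This takes at most two flips, and at most one if $g^*=u$.
2. The triangles $auc$ and $ubc$ are now present. Flip $uc$ to $ab$. This replaces the $U$-triangle of $e$ by its $V$-triangle $abc$.
3. If $g^*<u$, flip $au$ to $g^*b$.
4. Turn the polygon with vertex set $\{g^*,u,b\}\cup B$ into the fan at $g^*$. This takes at most $|B|$ flips.

The triangulation of $[a,b]$ is now admissible, with pivots $(g,g^*)$ and the required centre. Apply induction to it.

The vertex $b$ releases four credits, and each vertex of $B$ drops from three credits to two. If $g'<c$, then $g^*=g'$ and nothing else in $\Phi$ changes, while we used at most $4+|B|$ flips. If $g'=c$, then $g^*=u$ and we used at most $2+|B|$ flips. The two spare credits cover a possible increase of one at $u$ and a possible new bonus.

**Case 4: $g=g'\in\{a,c\}$.** The centre is trivial and the polygon $Z$ is a fan. By (F), at most $|Z|-3$ flips turn it into $R(a,c;a,c)$, which Cases 1–3 provide. Changing the pivots to $(a,c)$ releases $|Z|-2$ credits, and we continue as in those cases.

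It remains to check directness. Until step 2 of Case 3 is performed for $e$, no flip touches the polygon $I_e$. Afterwards the $V$-triangle of $e$ lies outside all remaining subproblems. Thus each side in $A(a,c)$ has exactly one incident flip, and these flips are distinct. This proves the Claim.

Finally, $U$ is admissible for the edge $0s$. Turn $Z(0,s)$ into the fan at $0$, using at most one flip per vertex of $Z(0,s)\setminus\{0,s\}$. Then apply the Claim with pivots $(0,0)$. Among the $\tau$ vertices $1,\dots,s-1$, each special vertex is charged at most 4 and each other vertex at most 3. The total is at most $3\tau+|A|$. ∎

## 8. Proof of Theorem 1

**Irreducible pairs.** Lemmas 6–8 give three paths for $P$. The classes $A_0,A_1,A_2$ partition the marked sides. By (3) and $\tau=t-q$, the three lengths sum to at most
$$8\tau+6q-\sum_{e\text{ marked}}\bigl(r(e)-1\bigr)=8t-2q-h.$$

A fourth path, through a fan, has length at most $2t$ by (F). The algorithm returns the shortest of the four. Its length $\ell$ satisfies both $3\ell\le8t-2q-h$ and $3\ell\le6t$. Adding these and applying Proposition 5 gives
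$$6\ell\le14t-2q-h\le11\operatorname{vol}(P).$$

**General pairs.** If $n\le4$, then $d(P)=\operatorname{vol}(P)\in\{0,1\}$, and we return an optimal path. If $n\ge5$ and $P$ is not irreducible, apply Lemma 4 and recurse. By induction on $n$, the resulting path has length at most
$$\kappa+\tfrac{11}{6}\sum_i\operatorname{vol}(P_i)\le\tfrac{11}{6}\operatorname{vol}(P).$$

**Running time.** The algorithm never computes a filling. Reductions (R1) and (R3) decrease the sum of $n-3$ over all current pairs. Reduction (R2) splits one term of this sum into two positive terms. So there are $O(n)$ reductions. Each can be found and performed in $O(n)$ time, since the triangles of a planar graph can be listed in linear time [2].

On an irreducible pair with $n'$ vertices, each construction in Sections 5–7 has $O(n')$ steps, each taking $O(n')$ time. In Lemma 8, the parameters of the recursive calls do not depend on the chosen centres. One pass therefore computes the centres, and a second pass outputs the flips. The irreducible pairs have total size $O(n)$, so the total time is $O(n^2)$. ∎

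We do not claim that $11/6$ is optimal. Wang's examples [12] show that no analysis against $\operatorname{vol}$ can give a ratio below $3/2$. We leave open whether rotation distance has a polynomial-time approximation scheme.
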